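\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SEQ}{\mathrm{SEQ}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Best}{\mathsf{Best}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\title{Tight Approximation Schemes for\\ Information Disclosure in Optimal Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of one item chooses both what each buyer learns about his value and the auction that follows. \citet{CLW} proved that maximizing revenue in this model is NP-hard, gave an approximation scheme whose exponent depends on the accuracy $\eps$, and asked whether there is an FPTAS. We determine the optimal dependence on $\eps$. Our main result is a deterministic algorithm that finds a $(1-\eps)$-optimal joint design in time $2^{O(1/\sqrt\eps)}\poly(N)$, where $N$ is the input length. Conversely, even when each buyer has at most three possible values, \emph{there is no FPTAS} unless $\mathrm{P}=\mathrm{NP}$, and no scheme runs in time $2^{o(1/\sqrt\eps)}\poly(N)$ unless Gap-ETH fails. With two possible values an FPTAS exists. We also show that randomized signals can earn strictly more than deterministic ones, which corrects a lemma in the earlier work. Our matching bounds hold with or without such randomization, and they also hold for the free-order prophet problem.
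\end{abstract}

\section{Introduction}

In the auction theory of \citet{Mye}, buyers arrive knowing their values, and the seller only has to choose the rules of sale. Often the seller also controls what the buyers can find out, for instance by deciding which tests of the item to permit. More information lets her direct the item to a buyer who values it highly, but it also raises the rent she must leave to that buyer.

\citet{BP} formalized this tradeoff. The seller assigns each buyer an experiment about his own value, the buyer observes the outcome in private, and the seller runs an incentive compatible auction. \citet{CLW} began the computational study of this joint design problem. They proved it NP-hard and gave a polynomial-time approximation scheme (PTAS) with running time $(N/\eps)^{\poly(1/\eps)}$ on inputs of length $N$. Their reductions have exponentially small gaps, and they left open whether a fully polynomial scheme (FPTAS) exists. We study the quantitative form of their question:
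\begin{equation}
\textit{How must the running time of a $(1-\eps)$-approximation grow as $\eps\to0$?}\tag{$*$}
\end{equation}

\subsection{Our Results and Techniques}

Under the Gap Exponential Time Hypothesis (Gap-ETH), the answer is $2^{\Theta(1/\sqrt\eps)}$, up to a fixed polynomial in $N$. This holds for every bound $k\ge2$ on the number of signals per buyer, and also when there is no bound.

We first show that with $n$ buyers it is NP-hard to approximate the optimal revenue within a factor $1-c/n^2$, for some constant $c>0$ (Theorem~\ref{thm:hard}). This rules out an FPTAS. The reduction uses linearly many buyers, so it also gives the exponential lower bound. When positive values are rare, the joint design problem reduces to choosing an order in which to approach the buyers. We construct three-point priors for which this is a scheduling problem with quadratic penalties, and we encode 3SAT in the schedule. Three points are necessary, since two-point priors admit an FPTAS (Proposition~\ref{prop:two}).

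Our main result is the matching algorithm (Theorem~\ref{thm:alg}). We represent a profile of signal structures as a path in a graph. Its revenue is $\int_0^\infty(1-e^{-H(t)})\,dt$, where $H$ is a sum of monotone functions, one for each arc. The first-order part of this objective is additive over arcs and can be tracked exactly. It therefore suffices to control $H$ to accuracy $\sqrt\eps$ in an $L^2$ norm, and at that accuracy there are only $2^{O(1/\sqrt\eps)}$ monotone functions. The difficulty is that a dynamic program which rounds partial sums so coarsely accumulates too much error. Our program never rounds a partial solution. It keeps one best response to each \emph{price vector} in a small net, and a convexity argument shows that two stored halves always combine into a nearly optimal whole.

We also need to repair a structural claim. Lemma~3.2 of \citet{CLW} states that deterministic monotone partitions are optimal, and their PTAS searches only over such partitions. Section~\ref{sec:example} gives a two-buyer counterexample. Their guarantee should therefore be read as relative to the best monotone partition. We prove both of our bounds for that benchmark and for the true optimum.

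\subsection{Related Work}

The closest papers are \citet{BP} and \citet{CLW}. The former shows that optimal signals are intervals of quantiles with monotone virtual values. We reprove the parts that we need by a pooling argument in the spirit of that paper and of \citet{BHM}. For the related screening problem, in which a seller offers a menu of qualities, \citet{BPS} give an additive FPTAS.

Our lower bound passes through the \emph{free-order prophet} problem of ordering independent random variables for optimal stopping. \citet{ASZ} proved it NP-hard for three-point distributions and gave an FPTAS when these share their largest value. \citet{CLW} already used those hard instances for $k=2$. Following a PTAS of \citet{FLX}, schemes with running time $f(\eps)\poly(N)$ were found by \citet{SS} and \citet{LPPSS}. We know of no earlier result that excludes an FPTAS for this problem or determines the best $f$.

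Our algorithm maximizes the expected maximum of independent variables along a path. A PTAS for this objective follows from \citet{CHLLLL}; see \citet{Liu} for extensions, and for lower bounds under other feasibility constraints. We borrow from \citet{CHLLLL} the decomposition into two-point variables and the use of logarithms to make them additive. Under a cardinality constraint, schemes with running time $f(\eps)\poly(N)$ are due to \citet{SS} and \citet{MNPR}. The bound on the size of our nets is the classical entropy estimate of \citet{BS}.

\section{Preliminaries}

There is one item and there are $n$ buyers with quasilinear utilities. Their values $v_i\ge0$ are independent and have finite supports. Values and probabilities are rational, and $N$ is the total input length. The proofs omitted from this section are in Appendix~\ref{app:prelim}.

\paragraph{Signal Structures}
A signal structure for buyer $i$ is a randomized map from $v_i$ to a signal that only he observes. Different buyers' signals are independent, and a buyer has no other information about his value. Write $v_i$ as a nonincreasing function of a uniform \emph{quantile} $U_i\in(0,1]$. A \emph{cutoff structure} is given by $0=q_0<q_1<\dots<q_K=1$ and reveals which interval $(q_{j-1},q_j]$ contains $U_i$. If every cutoff has the form $\Pr[v_i\ge x]$, it is a \emph{monotone partition}. Otherwise some value is split at random between signals.

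\paragraph{Mechanisms}
A mechanism consists of signal structures, an allocation rule and a payment rule. It must be Bayesian incentive compatible and interim individually rational. A \emph{design} consists of finite signal structures and an allocation rule with the following property: each buyer's signals can be numbered $1,\dots,K$ so that both the posterior means $w_j$ and the interim allocation probabilities $X_j$ are nonincreasing. Let $p_j>0$ be the probability of signal $j$. Put $q_0=X_{K+1}=0$ and
\[
q_j=p_1+\dots+p_j,\qquad d_j=X_j-X_{j+1},\qquad \phi_j=\frac{q_jw_j-q_{j-1}w_{j-1}}{p_j}.
\]
The $\phi_j$ are the \emph{virtual values}, and the structure is \emph{regular} if they are nonincreasing. We use the discrete form of Myerson's theorem.

\begin{lemma}[\citealp{Mye,Elk}]\label{lem:myerson}
Every mechanism with finitely many signals yields a design. Every design can be completed to a mechanism, and the largest expected payment that can then be collected from a buyer is
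\begin{equation}\label{eq:pay}
\sum_j d_jq_jw_j=\sum_j p_j\phi_jX_j .
\end{equation}
For fixed signal structures, it is optimal to sell to the buyer with the highest positive ironed virtual value, breaking ties by index. If all structures are regular, the resulting revenue is the expected maximum of zero and the buyers' virtual values.
\end{lemma}

The revenue of a design is the sum of \eqref{eq:pay} over the buyers.

\paragraph{Optimal $k$-Signal Problem}
For $k\in\{2,3,\dots,\infty\}$, let $\OPT_k$ be the supremum of the revenue over mechanisms with at most $k$ signals per buyer. For $k=\infty$ the signal spaces are arbitrary. Let $\OPT_k^{\rm part}$ be the optimum when only monotone partitions are allowed. An approximation scheme returns a mechanism whose revenue is at least $1-\eps$ times the optimum, and reports that revenue.

\subsection{Illustrative Example}\label{sec:example}

Let $v_1$ be $16$ or $8$ with equal probability. Let $v_2$ be $13$ with probability $3/4$ and $0$ otherwise. A deterministic signal reveals either everything or nothing. Buyer~1 has virtual value $16$ or $0$ if informed, and $12$ if not. Buyer~2 has virtual value $13$ or a negative number if informed, and $39/4$ if not. So the revenue is $103/8$ whenever buyer~1 is informed, $51/4$ if only buyer~2 is informed, and $12$ if neither is.

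Now inform buyer~2 and give buyer~1 the single cutoff $1/3$. His posterior means are $16$ and $10$, and his virtual values are $16$ and $7$. The revenue becomes
\[
\tfrac13\cdot16+\tfrac23\left(\tfrac34\cdot13+\tfrac14\cdot7\right)=13>\tfrac{103}{8}.
\]
Thus $\OPT_k^{\rm part}<\OPT_k$ for every $k\ge2$.\footnote{In the proof of Lemma~3.2 in the March 2024 version of \citet{CLW}, the expression for $\Delta'_{(1)}+\Delta''_{(1)}$ has the wrong sign.}

\subsection{Cutoff Structures}

We use two ways of changing a single buyer's signals.

\begin{lemma}\label{lem:local}
Fix a design and a buyer. Each of the following changes gives a design in which the other buyers' interim allocations are the same as before.
\begin{enumerate}
\item[(a)] Pool signals $j$ and $j+1$, and give the new signal their average allocation. The revenue does not decrease if $p_{j+1}d_j\le(p_j+p_{j+1})d_{j+1}$, or if $w_j=w_{j+1}$, or if $\phi_j<\phi_{j+1}$.
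\item[(b)] In a cutoff structure, replace the cutoffs by $0=q'_0\le q_1'\le\dots\le q'_K$ with $q'_j\le q_j$. Give each nonempty interval $(q'_{j-1},q'_j]$ the allocation $X_j$, and give $(q'_K,1]$ the allocation zero.
\end{enumerate}
\end{lemma}

By part (a), every design can be made regular by pooling adjacent signals, at no loss in revenue. The next lemma replaces the restriction to monotone partitions.

\begin{lemma}\label{lem:grid}
$\OPT_k$ is the supremum of the revenue over designs that use cutoff structures with at most $k$ signals. In time $\poly(N,1/\eps)$ one can compute a set $Q$ with $\{0,1\}\subseteq Q\subseteq[0,1]$ such that, in any such design, rounding down to $Q$ the cutoffs of any set of buyers loses at most $\eps\,\OPT_k$.
\end{lemma}

\section{Hardness of Approximation}

\begin{theorem}[Hardness]\label{thm:hard}
Fix $k\in\{2,3,\dots,\infty\}$ and consider priors with support size at most three. The following hold for both $\OPT_k$ and $\OPT_k^{\rm part}$.
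\begin{enumerate}
\item For some constant $c>0$, approximating the optimum within a factor $1-c/n^2$ is NP-hard. Hence there is no FPTAS unless $\mathrm P=\mathrm{NP}$.
\item Under Gap-ETH, no approximation scheme runs in time $2^{o(1/\sqrt\eps)}\poly(N)$.
\item Under ETH, no approximation scheme runs in time $2^{O(\eps^{-\alpha})}\poly(N)$ with $\alpha<1/2$.
\end{enumerate}
\end{theorem}

We reduce from the following problem, in which $\kappa>0$ and $B_0$ are suitable constants.

\medskip\noindent\textsc{Gap-3SAT:} Given a 3-CNF formula with $m$ clauses in which each variable occurs at most $B_0$ times, distinguish whether it is satisfiable or every assignment falsifies at least $\kappa m$ clauses.
\medskip

The bound on occurrences costs only constant factors in the size and in the gap \citep{PY}. The problem is NP-hard by the PCP theorem. Under Gap-ETH it has no $2^{o(m)}$-time algorithm \citep{Din16,MR}. Under ETH it has no $2^{O(m^\beta)}$-time algorithm for any $\beta<1$, by sparsification \citep{IPZ} and PCPs of quasilinear length \citep{Din07}.

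The reduction has three steps. We pass from auctions to optimal stopping, from stopping to scheduling, and from scheduling to formulas.

\paragraph{Optimal Stopping}
Given an order of the buyers, start from $x=0$ and apply the maps $x\mapsto\E[\max(v_i,x)]$ in that order. We call the result the \emph{stopping value}. By backward induction, it is the best expected reward of a possibly randomized stopping rule that inspects the values in the reverse order. Let $\SEQ$ be its maximum over all orders. This is the optimum of the free-order prophet problem.

Suppose that $A_i$ is an event determined by $U_i$, and let $\bar w_i=\E[v_i\mid A_i]$. Then
\begin{equation}\label{eq:seq}
\E\big[\max_i \bar w_i\one_{A_i}\big]\le\SEQ ,
\end{equation}
because we can inspect in decreasing order of $\bar w_i$ and stop at the first $A_i$ that occurs. Equality holds for the events $A_i=\{v_i>x_i\}$, where $x_i$ is the continuation value in an optimal order. Indeed, the optimal rule then earns the expectation of $\bar w_i$ at the index where it stops.

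\begin{lemma}\label{lem:sparse}
If $\sum_i\Pr[v_i>0]\le1/2$, then $\OPT_k=\OPT^{\rm part}_k=\SEQ$ for all $k\ge2$.
\end{lemma}
\begin{proof}
Tell each buyer whether $v_i>x_i$, and offer the prices $\bar w_i$ in the optimal order of inspection. This shows $\OPT_2^{\rm part}\ge\SEQ$. By Lemma~\ref{lem:grid}, it remains to bound the revenue of a design with cutoff structures.

Fix a buyer with $\bar q=\Pr[v_i>0]>0$, and let $j$ be the first index with $q_j\ge\bar q$. Use Lemma~\ref{lem:local}(b) to replace every cutoff $q$ by $\min(q,\bar q)$. On the left of \eqref{eq:pay}, the terms before $j$ are unchanged and the terms after $j$ were zero. In term $j$, the factor $d_j$ rises to $X_j$. The factor $q_jw_j=p_jw_j\cdot q_j/(q_j-q_{j-1})$ does not fall, since $p_jw_j$ is unchanged. We may therefore assume that every buyer's last signal is the event $v_i=0$.

Now switch to Myerson's allocation rule, which never serves that signal. A signal with positive ironed virtual value wins whenever all other values are zero. So every $X_j$ is either zero or at least $1/2$. If a buyer has two or more served signals, the last two satisfy $d_j\le1/2\le d_{j+1}$, and Lemma~\ref{lem:local}(a) pools them at no loss. Eventually each buyer has at most one served signal, say the event $A_i$. By \eqref{eq:pay}, the revenue is then the expectation of the winner's $\bar w_i$. This is at most $\SEQ$ by \eqref{eq:seq}.
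\end{proof}

\paragraph{Scheduling}
There are $n$ jobs with positive integer lengths $a_i$ and total length $T$. Job $i$ has a set $S_i\subseteq\{0,\dots,T-a_i\}$ of one or two \emph{preferred starts}. An order runs the jobs back to back from time zero. If job $i$ starts at time $t_i$, the \emph{cost} of the order is
\[
C=\sum_i a_i\dist(t_i,S_i)^2 .
\]

\begin{lemma}\label{lem:encode}
Given such jobs and an integer $M\ge4T$, one can construct in polynomial time $n$ priors, each with support size at most three, such that $\sum_i\Pr[v_i>0]\le1/2$ and the following holds. An order of cost $C$ has stopping value
\[
V(D)=\frac1M-\frac1{M+T-D}
\]
for some $D\in[0,T]$ with $M^2D\ge(1-4T/M)\min(C,T)$. If $C\le T$, then also $M^2D\le C+1$.
\end{lemma}
\begin{proof}
For $z\in[0,1/M]$ define
\[
g_i(z)=\min\Big\{z,\ \min_{\sigma\in M+S_i}\frac{\sigma^2z+a_i}{(\sigma+a_i)^2}\Big\}.
\]
The lines in the inner minimum are the tangents to $z/(1+a_iz)$ at the points $1/\sigma$. The function $g_i$ is increasing, concave and piecewise linear, with at most two kinks. It equals $z$ near zero. Hence $g_i(z)=\E[\min(Y_i,z)]$, where $Y_i$ is supported on the kinks and $1/M$, and $\Pr[Y_i>z]$ is the right derivative of $g_i$ for $z<1/M$. Let $v_i=1/M-Y_i$. Every slope is at least $M^2/(M+a_i)^2\ge1-2a_i/M$, so $\sum_i\Pr[v_i>0]\le2T/M\le1/2$.

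Write the current stopping value as $x=1/M-1/s$, so that initially $s=M$. Then $\E[\max(v_i,x)]=1/M-g_i(1/s)$. For $s\in[M,M+T]$, a direct calculation shows that job $i$ replaces $s$ by
\begin{equation}\label{eq:step}
\frac1{g_i(1/s)}=s+a_i-\min_{\sigma\in M+S_i}\frac{a_i(s-\sigma)^2}{\sigma^2+a_is}.
\end{equation}
The denominators lie in $[M^2,(M+T)^2]$. The subtracted term, which we call the \emph{loss}, therefore lies in $[0,a_i)$; this is also why the line $z$ does not attain the minimum. By induction, job $i$ meets $s=M+t_i-D_i$, where $D_i\in[0,t_i]$ is the sum of the earlier losses. The stopping value is $V(D)$, where $D$ is the total loss.

The lower bound is clear if $D\ge T/M^2$. Otherwise $D\le T/M<1$. Since $\dist(t_i,S_i)$ is an integer, $\dist(t_i-D_i,S_i)\ge(1-D)\dist(t_i,S_i)$. Thus
\[
M^2D\ge\Big(\frac{1-T/M}{1+T/M}\Big)^2C\ge(1-4T/M)\,C .
\]
For the upper bound let $C\le T$. Integrality also shows that the loss of job $i$ is at most
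\[
M^{-2}a_i\big((1+2D_i)\dist(t_i,S_i)^2+D_i^2\big).
\]
By induction along the order, every $D_i$ is at most $(3C+T)/M^2\le4T/M^2\le1$. Substituting this back gives $M^2D\le C+(2C+T)\cdot4T/M^2\le C+1$.
\end{proof}

The last step is a gadget construction, which we give in Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:gadget}
From a \textsc{Gap-3SAT} formula one can construct in polynomial time $\Theta(m)$ jobs with $8m\le T=O(m)$ whose minimum cost is $4m+4u$. Here $u$ is the minimum number of falsified clauses.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the jobs of Lemma~\ref{lem:gadget}. Put $\Gamma=4\lceil\kappa m\rceil$ and $M=\lceil16T^2/\Gamma\rceil=\Theta(m)$, and apply Lemma~\ref{lem:encode}. By Lemma~\ref{lem:sparse}, both benchmarks equal $\SEQ$.

If the formula is satisfiable, some order has $M^2D\le4m+1\le4m+\Gamma/4$. In the other case, every order has
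\[
M^2D\ge(1-4T/M)(4m+\Gamma)\ge4m+3\Gamma/4,
\]
because $4m+\Gamma\le T$. On $[0,T]$ we have $V\le T/M^2$ and $V'\le-1/(2M^2)$. The two cases are thus separated by a relative gap of at least $\Gamma/(4M^2T)=\Theta(1/m^2)$. An approximation with $\eps$ equal to half of this gap decides \textsc{Gap-3SAT}. Since $n=\Theta(m)$, $1/\sqrt\eps=\Theta(m)$ and $N=\poly(m)$, all three claims follow.
\end{proof}

The support size in Theorem~\ref{thm:hard} cannot be reduced. For two-point priors, \citet{CLW} compute the best monotone partition in polynomial time. This need not be the true optimum, as Section~\ref{sec:example} shows, so we prove the following in Appendix~\ref{app:hard}.

\begin{proposition}\label{prop:two}
If every support has size at most two, there is an FPTAS for $\OPT_k$ for all $k\ge2$.
\end{proposition}

\section{An Optimal Approximation Scheme}

\begin{theorem}[Approximation Scheme]\label{thm:alg}
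There is a deterministic algorithm that, given the priors, $k\in\{2,3,\dots,\infty\}$ and $\eps\in(0,1)$, computes a mechanism with at most $k$ signals per buyer and revenue at least $(1-\eps)\OPT_k$ in time $2^{O(1/\sqrt\eps)}\poly(N)$. The same holds for monotone partitions and $\OPT^{\rm part}_k$.
\end{theorem}

\subsection{Reduction to a Path Problem}

\noindent\textsc{Max-Path:} We are given a directed acyclic multigraph with a source and a sink. Each arc $a$ carries an independent random variable $Z_a$ that equals $\varphi_a\ge0$ with probability $\rho_a$ and is zero otherwise. Find a source--sink path $P$ that maximizes $\val(P)=\E[\max_{a\in P}Z_a]$.

\begin{theorem}\label{thm:path}
\textsc{Max-Path} has a deterministic $(1-\eps)$-approximation algorithm whose running time is $2^{O(1/\sqrt\eps)}$ times a fixed polynomial in the input length.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
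Let the allowed cutoffs be the set $Q$ of Lemma~\ref{lem:grid}. For $\OPT_k^{\rm part}$, allow buyer $i$ the cutoffs $\Pr[v_i\ge x]$ instead. By Lemmas~\ref{lem:grid} and~\ref{lem:local}(a), some profile of regular structures with allowed cutoffs and at most $k$ signals earns at least $1-2\eps$ times the benchmark.

We build a graph whose paths are exactly these profiles. A vertex records a buyer $i$, the number $j$ of signals created for him so far, and his last three cutoffs (fewer if $j<2$). These determine $\phi_j$. An arc appends an allowed cutoff $q_{j+1}>q_j$, provided that $j<k$ and either $j=0$ or $\phi_{j+1}\le\phi_j$. It carries
\[
\varphi_a=\max(\phi_{j+1},0),\qquad \rho_a=\frac{q_{j+1}-q_j}{1-q_j}.
\]
If $q_{j+1}=1$, the arc leads to the initial vertex of the next buyer, or to the sink if $i=n$. The graph has size $\poly(N,1/\eps)$.

Among a buyer's arcs on a path, the $j$th is the first whose coin succeeds with probability $p_j$. By regularity, the maximum over his arcs is distributed as the positive part of his virtual value. So $\val(P)$ is the revenue of Myerson's auction for the profile $P$. Apply Theorem~\ref{thm:path} and rescale $\eps$.
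\end{proof}

\begin{corollary}
The free-order prophet problem with finite supports has a deterministic approximation scheme with running time $2^{O(1/\sqrt\eps)}\poly(N)$. All three lower bounds of Theorem~\ref{thm:hard} hold for it.
\end{corollary}
\begin{proof}
The hard instances have optimum $\SEQ$. For the algorithm, use \eqref{eq:seq} and its equality case. Choosing the events $A_i$ is a \textsc{Max-Path} problem on a chain, with one parallel arc for each threshold of each variable.
\end{proof}

The rest of this section proves Theorem~\ref{thm:path}.

\subsection{Discretization}

Let $\OPT$ be the optimum of \textsc{Max-Path}, which we may assume is positive. Delete the arcs that lie on no source--sink path. Then $\max_a\rho_a\varphi_a$ estimates $\OPT$ within a factor equal to the number of arcs. By trying logarithmically many scalings, we may assume $\OPT\in[1/2,1]$, and an additive error of $O(\eps)$ suffices. Let $\eps\le1/4$ be a power of $1/4$, and put $\Lambda=\log_2(1/\eps)$ and $J=2\Lambda$.

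\paragraph{Additive Form}
Round every $\varphi_a$ down to a multiple of $\eps$. Choose a rational $\eta_a$ between $1-\eps$ and $1$ times $\min\{\Lambda,-\ln(1-\rho_a)\}$, except that $\eta_a=0$ if $\varphi_a=0$. Give each arc a parallel copy with $\eta_a=0$. Define
\[
H_P(t)=\sum_{a\in P}\eta_a\one[t<\varphi_a],\qquad \Psi(H)=\int_0^\infty\big(1-e^{-H(t)}\big)\,dt .
\]
Every path satisfies $\Psi(H_P)\le\val(P)\le1$.

\begin{lemma}\label{lem:star}
Some path $P^*$ has $\sum_{a\in P^*}\eta_a\le J$ and $\Psi(H_{P^*})\ge\OPT-3\eps$.
\end{lemma}
\begin{proof}
Take an optimal path, and let $H^\circ(t)=-\sum_{a}\ln(1-\rho_a)$, summed over its arcs with $\varphi_a>t$. Then $\Psi(H^\circ)\ge\OPT-\eps$. Go through the arcs in decreasing order of $\varphi_a$, and switch to the zero copies once the sum of the $\eta_a$ has reached $\Lambda$. The resulting path has sum at most $2\Lambda$ and satisfies $H_{P^*}\ge(1-\eps)\min(H^\circ,\Lambda)$. By concavity of $1-e^{-x}$, we get $\Psi(H_{P^*})\ge(1-\eps)(1-e^{-\Lambda})\Psi(H^\circ)\ge\OPT-3\eps$.
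\end{proof}

Write $H^*=H_{P^*}$, and let $t_j=\min\{t\ge0:H^*(t)<j\}$ for $j=1,\dots,J$. Since $t(1-e^{-H^*(t)})\le\Psi(H^*)\le1$, each $t_j$ is a multiple of $\eps$ in $[0,2]$. The algorithm tries all $2^{O(\log^2(1/\eps))}$ possible sequences. So we may assume that it knows the $t_j$, and hence also
\[
c(t)=\lfloor H^*(t)\rfloor=\#\{j:t<t_j\}\qquad\text{and}\qquad\tau_j=\max(t_j-\eps,0).
\]

\paragraph{A Hilbert Space}
Let $\ell(t)=\lfloor\log_2(1+t)\rfloor$. Define a probability measure $\pi$ and a nondecreasing weight $\omega$ on $[0,\infty)$ by
\[
d\pi=\tfrac12\,4^{-\ell(t)}\,dt,\qquad \omega(t)=2^{\ell(t)}(2/3)^{c(t)} .
\]
Since $1/e\le4/9$, every function $f$ satisfies
\begin{equation}\label{eq:norm}
\int_0^\infty e^{-c}f^2\,dt\le2\,\|\omega f\|_{L^2(\pi)}^2 .
\end{equation}
We work in $L^2(\pi)\oplus\mathbb R^J$ and represent a path by the vector
\[
h(P)=\big(\omega H_P;\ H_P(\tau_1),\dots,H_P(\tau_J)\big)=\sum_{a\in P}h_a ,
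\]
where $h_a$ is the contribution of arc $a$. The first component will control the second-order error in $\Psi$. The other $J$ coordinates detect when $H_P$ falls far below $H^*$ in the region where $\omega$ is small.

Let $\cK$ be the set of pairs $(f;x)$ such that $f$ is a step function with supremum norm and total variation at most $64$, and $\|x\|_\infty\le64J$. This set is convex and symmetric. Because $\omega$ is nondecreasing and is constant between consecutive multiples of $\eps$,
\[
h_a\in\mu_a\cK,\qquad\text{where }\mu_a=\frac{\eta_a}{64}\Big(2\omega(\varphi_a-\eps)+\frac1J\Big),
\]
with $\mu_a=0$ if $\eta_a=0$. The point of these choices is that the following bound does not depend on $\eps$.

\begin{lemma}\label{lem:mass}
$\sum_{a\in P^*}\mu_a\le2/3$. In particular, $h(P^*)\in\cK$.
\end{lemma}
\begin{proof}
Group the arcs of $P^*$ with $\eta_a>0$ by the value $j=c(\varphi_a-\eps)$. The $\eta_a$ in group $j$ sum to less than $j+1$, as we see by evaluating $H^*$ at the smallest $\varphi_a-\eps$ in the group. If $j\ge1$, then $\varphi_a\le2$ and $\omega(\varphi_a-\eps)\le2(2/3)^j$. These groups contribute at most $2\sum_{j\ge1}(j+1)(2/3)^j=16$ to $\sum_a\eta_a\omega(\varphi_a-\eps)$.

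Let $H^0<1$ be the part of $H^*$ that comes from group $0$. Over this group, $\sum_a\eta_a\varphi_a=\int H^0\le2\Psi(H^0)\le2$. As $\omega(t)\le1+t$, the group contributes at most $3$. Altogether $64\sum_a\mu_a\le2\cdot19+1=39$.
\end{proof}

A \emph{$\gamma$-net} of $\cK$ is a set that contains a point within distance $\gamma$ of every point of $\cK$. The next lemma is a constructive form of the bound of \citet{BS}. It is proved in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:net}
For every rational $\gamma>0$, the set $\cK$ has a $\gamma$-net $\cN(\gamma)$ of size $\exp O(1/\gamma+J^2/\sqrt\gamma)$. Its elements have rational descriptions, and it can be listed in time polynomial in this bound, in $J$, and in the bit length of $\gamma$.
\end{lemma}

\subsection{Dynamic Programming Algorithm}

Consider a directed multigraph and an integer $L=2^R$. Each arc has a reward $\lambda_a\in\mathbb Q$ and a vector $h_a\in\cK/L$. For a walk $P$, let $\lambda(P)$ and $h(P)$ be the sums along $P$. Given a target vector $y$, define
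\[
F(P)=\lambda(P)-\|h(P)-y\|^2 .
\]

\begin{lemma}\label{lem:dp}
Among the source--sink walks with exactly $L$ arcs, one can find a walk that maximizes $F$ up to an additive error of $720\eps$. The running time is $2^{O(1/\sqrt\eps)}$ times a polynomial in $L$ and the input length.
\end{lemma}

Level $r\in\{0,\dots,R\}$ of the algorithm handles walks with $L/2^r$ arcs. Let $\theta_r=(5/4)^r$ and $\gamma_r=(6/5)^r\sqrt\eps$. The \emph{score} of such a walk at the \emph{price} $z$ is
\[
S_r(P,z)=\lambda(P)+2\ip{z}{h(P)}-\theta_r\|h(P)\|^2 .
\]
The prices used at level $r$ form a set $Y_r$, defined by the Minkowski sums
\[
Y_0=\{y\},\qquad Y_{r+1}=Y_r+3(5/8)^r\,\cN(\gamma_r).
\]
For each $z\in Y_r$ and each pair of vertices $o,o'$ joined by a walk with $L/2^r$ arcs, the algorithm stores one such walk, $\Best_r(o,o',z)$.
\begin{enumerate}
\item Let $\Best_R(o,o',z)$ be an arc from $o$ to $o'$ that maximizes $S_R(\cdot,z)$.
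\item For $r=R-1,\dots,0$, form all concatenations of $\Best_{r+1}(o,x,z_1)$ and $\Best_{r+1}(x,o',z_2)$, over vertices $x$ and prices $z_1,z_2\in Y_{r+1}$. Let $\Best_r(o,o',z)$ be one that maximizes $S_r(\cdot,z)$.
\item Return $\Best_0(\text{source},\text{sink},y)$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
The $\gamma_r$ grow geometrically, so Lemma~\ref{lem:net} gives
\[
\log|Y_r|\le\sum_{r'\ge0}\log|\cN(\gamma_{r'})|=O(\eps^{-1/2}+J^2\eps^{-1/4})=O(\eps^{-1/2}).
\]
All scores are computed exactly in rational arithmetic. This proves the bound on the running time.

Let $E_R=0$ and $E_r=2E_{r+1}+72(5/16)^r\gamma_r^2$. We show by downward induction that the score of $\Best_r(o,o',z)$ is within $E_r$ of the best score of any walk from $o$ to $o'$ with $L/2^r$ arcs. This suffices, because $S_0(P,y)=F(P)+\|y\|^2$ and
\[
E_0=72\sum_{r<R}(5/8)^r\gamma_r^2\le72\eps\sum_{r\ge0}(9/10)^r=720\eps .
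\]

The claim is clear for $r=R$. Fix $r<R$ and $z\in Y_r$, and write $\theta=\theta_r$ and $\theta'=\theta_{r+1}$. Let $W$ be any competing walk, with halves $W_1$ and $W_2$. For $b\in\{1,2\}$, let $\mathcal C_b$ be the set of walks stored at level $r+1$ that have the same endpoints as $W_b$. For $P\in\mathcal C_b$ put
\[
u_b(P)=h(P)-h(W_b),\qquad
G_b(P)=\lambda(P)-\lambda(W_b)+2\ip{z-\theta h(W)}{u_b(P)}-\theta\|u_b(P)\|^2 .
\]
Expanding the square gives
\begin{equation}\label{eq:expand}
S_r(P_1P_2,z)-S_r(W,z)=G_1(P_1)+G_2(P_2)-2\theta\ip{u_1(P_1)}{u_2(P_2)} .
\end{equation}

We handle the last term by mixing. Choose probability distributions on $\mathcal C_1$ and $\mathcal C_2$ that maximize
\[
\Phi=\E[G_1]+\E[G_2]-\frac\theta2\|s\|^2,\qquad\text{where } s=\E[u_1]+\E[u_2].
\]
Draw $P_1$ and $P_2$ independently from them. Since $4\ip{\E[u_1]}{\E[u_2]}\le\|s\|^2$, the expectation of \eqref{eq:expand} is at least $\Phi$. The algorithm examines every pair in $\mathcal C_1\times\mathcal C_2$, so it remains to show $\Phi\ge-E_r$.

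At the maximizer, the derivative of $\Phi$ toward any fixed pair $(P_1,P_2)$ is nonpositive. Rearranged, this says
\begin{equation}\label{eq:foc}
\Phi\ge\frac\theta2\|s\|^2+\sum_{b=1}^2\Big(G_b(P_b)-\theta\ip{s}{u_b(P_b)}\Big).
\end{equation}
We now choose each $P_b$ separately. Consider
\[
\zeta_b=\theta'h(W_b)-\theta h(W)-\theta s/2 .
\]
By convexity and symmetry of $\cK$, we have $h(W_b)\in2^{-r-1}\cK$, and both $h(W)$ and $s/2$ lie in $2^{-r}\cK$. Hence $\zeta_b\in3(5/8)^r\cK$. So there is a price $z_b\in Y_{r+1}$ such that $\xi_b=z+\zeta_b-z_b$ has norm at most $3(5/8)^r\gamma_r$. Let $P_b\in\mathcal C_b$ be the walk stored for $z_b$, and write $u=u_b(P_b)$. Expanding the scores and using the induction hypothesis,
\begin{align*}
G_b(P_b)-\theta\ip su
&=\big[S_{r+1}(P_b,z_b)-S_{r+1}(W_b,z_b)\big]+2\ip{\xi_b}{u}+(\theta'-\theta)\|u\|^2\\
&\ge-E_{r+1}-\frac{\|\xi_b\|^2}{\theta'-\theta}
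\ \ge\ -E_{r+1}-36(5/16)^r\gamma_r^2 .
\end{align*}
Together with \eqref{eq:foc}, this gives $\Phi\ge-E_r$.
\end{proof}

\subsection{Proof of Revenue Loss}

We return to \textsc{Max-Path} and specify the target and the rewards. The algorithm tries every $y\in\cN(\sqrt\eps)$. By Lemma~\ref{lem:mass}, we may assume $\|y-h(P^*)\|^2\le\eps$. Let $\bar y$ be the function component of $y$, and let $g(t)$ be the point of $[c(t),c(t)+1]$ closest to $\bar y(t)/\omega(t)$. All integrals below are over $[0,\max_a\varphi_a)$, outside of which every $H_P$ vanishes.

Since $g$ and $H^*$ both lie in $[c,c+1]$, inequality \eqref{eq:norm} gives
\[
\int e^{c}\big(e^{-g}-e^{-H^*}\big)^2\le\int e^{-c}(g-H^*)^2\le2\eps .
\]
Compute a rational step function $\beta$ with $\int e^c(\beta-e^{-g})^2\le\eps$. Polynomially many bits of precision suffice. Then
\begin{equation}\label{eq:beta}
\int e^{c}\big(\beta-e^{-H^*}\big)^2\le6\eps .
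\end{equation}
Give arc $a$ the reward $\lambda_a=\frac1{12}\eta_a\int_0^{\varphi_a}\beta$, so that $12\lambda(P)=\int\beta H_P$. As before, let $F(P)=\lambda(P)-\|h(P)-y\|^2$.

\begin{lemma}\label{lem:loss}
Every path $P$ satisfies $\Psi(H_P)-\Psi(H^*)\ge12\big(F(P)-F(P^*)\big)-27\eps$.
\end{lemma}
\begin{proof}
Write $H=H_P$ and $\delta=\|h(P)-h(P^*)\|$. By \eqref{eq:norm}, $\int e^{-c}(H-H^*)^2\le2\delta^2$. We have
\[
\Psi(H)-\Psi(H^*)=\int e^{-H^*}(H-H^*)-\int\mathcal R,\qquad
\mathcal R=e^{-H}-e^{-H^*}+e^{-H^*}(H-H^*).
\]
Where $H\ge c-1$, Taylor's theorem gives $\mathcal R\le\frac e2e^{-c}(H-H^*)^2$. The set where $H<c-1$ lies in $[0,2)$, and there $\mathcal R\le1$. If this set contains a point $t$, put $j=c(t)$. Then $t<t_j$, so $H(\tau_j)\le H(t)<j-1$, while $H^*(\tau_j)\ge j$. This forces $\delta>1$. In every case, therefore, $\int\mathcal R\le(e+2)\delta^2$.

By \eqref{eq:beta} and the inequality $|xx'|\le\frac12(e^cx^2+e^{-c}x'^2)$,
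\[
\Big|\int\big(\beta-e^{-H^*}\big)(H-H^*)\Big|\le3\eps+\delta^2 .
\]
Hence $\Psi(H)-\Psi(H^*)\ge12(\lambda(P)-\lambda(P^*))-6\delta^2-3\eps$. To finish, use $\delta^2\le2\|h(P)-y\|^2+2\eps$ and $\lambda(P^*)\le F(P^*)+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Do the following for every choice of the scaling, the sequence $(t_j)$ and the target $y$. Delete the arcs with $\mu_a>1$. Let $L$ be the least power of two that is at least three times the number of arcs. Subdivide each arc $a$ into $\max(1,\lceil L\mu_a\rceil)$ arcs, which share $h_a$ and $\lambda_a$ equally. Add a loop at the sink with zero vector and zero reward. Every arc now has its vector in $\cK/L$, so we can run the algorithm of Lemma~\ref{lem:dp}. A walk that it returns corresponds to a path $P$ with the same value of $F$. Compute $\val(P)$ exactly, and output the best path found over all choices.

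Apart from the logarithmically many scalings, there are $2^{O(1/\sqrt\eps)}$ choices, so the running time is as claimed. For the correct choices, Lemma~\ref{lem:mass} shows that $P^*$ survives and has at most $2L/3+L/3=L$ arcs after subdivision. It can be padded with the loop, so the returned path has $F(P)\ge F(P^*)-720\eps$. Lemmas~\ref{lem:loss} and~\ref{lem:star} give $\val(P)\ge\Psi(H_P)\ge\OPT-O(\eps)$. Dividing $\eps$ by a constant completes the proof.
\end{proof}

\section{Conclusions and Discussions}

The joint design problem has no FPTAS unless $\mathrm P=\mathrm{NP}$, and under Gap-ETH the best possible dependence of the running time on the accuracy is $2^{\Theta(1/\sqrt\eps)}$. We have not optimized the constant in the exponent, which is large in our analysis. The dynamic program uses only a quadratic lower bound on the objective and small nets for a convex set, so it may apply to sellers with several units. For the lower bound, it would be interesting to know whether the problem remains hard when all buyers share one prior.

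\appendix

\section{Missing Proofs for Cutoff Structures}\label{app:prelim}

Whenever we change a buyer's signal structure, the seller turns his new signal at random into a \emph{simulated} old signal that has the old distribution. She then runs the old allocation rule. This leaves the other buyers' interim allocations unchanged. She can also lower his allocation by withholding the item.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(a) On the pooled signal, simulate $j$ with probability $\alpha=p_j/(p_j+p_{j+1})$ and $j+1$ otherwise. The pooled signal has allocation $X_{j+1}+\alpha d_j$ and mean $w_{j+1}+\alpha(w_j-w_{j+1})$. Using $q_j=(1-\alpha)q_{j-1}+\alpha q_{j+1}$, the change in \eqref{eq:pay} is
\[
(1-\alpha)d_jq_{j-1}(w_{j-1}-w_j)+\alpha q_{j+1}(w_j-w_{j+1})\big(d_{j+1}-(1-\alpha)d_j\big),
\]
where the first term is absent for $j=1$. This is nonnegative under either of the first two conditions. If $\phi_j<\phi_{j+1}$, first give both signals their average allocation without pooling them. This changes \eqref{eq:pay} by $\alpha p_{j+1}d_j(\phi_{j+1}-\phi_j)\ge0$. Now $d_j=0$, so the first condition holds.

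(b) Draw a uniform quantile from the reported interval, and simulate the old signal that contains it. For the interval $(q'_{j-1},q'_j]$, this signal has index at most $j$. The allocation is therefore at least $X_j$, and the seller withholds the excess.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
\emph{Finitely many signals.} This step is needed only for $k=\infty$. Fix a mechanism and a buyer. Let $w(s)$, $X(s)$ and $P(s)$ be his posterior mean, interim allocation and interim payment at signal $s$. The function $u(t)=\sup_s(tX(s)-P(s))$ is convex, nondecreasing and $1$-Lipschitz. At $w(s)$ it has the value $w(s)X(s)-P(s)\ge0$ and the subgradient $X(s)$.

For $\gamma>0$, pool the signals according to $\lfloor w(s)/\gamma\rfloor$, and simulate the old signal from its conditional distribution. Doing this for all buyers gives a design. Formula \eqref{eq:pay} equals $\sum_jp_j(w_jX_j-r_j)$, where
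\[
r_j=\sum_{l>j}X_l(w_{l-1}-w_l)\le u(w_j+\gamma)-u(w_K+\gamma)\le u(w_j)+\gamma .
\]
The first inequality holds because $u$ has slope at least $X_l$ to the right of $w_l+\gamma$. Moreover, $\sum_jp_ju(w_j)\le\E[u(w(s))]$ by convexity, and $\sum_jp_jw_jX_j\ge\E[w(s)X(s)]-\gamma$. So each buyer's payment falls by at most $2\gamma$, and $\gamma$ is arbitrary.

\emph{Cutoffs.} Given a design, pool signals while the first condition of Lemma~\ref{lem:local}(a) holds. Afterwards, for every buyer and every $j<K$,
\[
\frac{d_jq_j}{p_j}\ge\frac{d_jq_{j+1}}{p_j+p_{j+1}}>\frac{d_{j+1}q_{j+1}}{p_{j+1}} .
\]
By summation by parts, \eqref{eq:pay} is then a nonnegative combination of the partial sums $\sum_{l\le j}p_lw_l$. Replace the structure by the cutoff structure with the same $p_j$, and keep the allocation rule. Each partial sum weakly increases, since among events $A$ of probability $q_j$, the event $U_i\le q_j$ maximizes $\E[v_i\one_A]$. This proves the first claim.

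\emph{Rounding.} Let $\gamma=2^{-b}\in(\eps/6,\eps/3]$, let $f$ be the smallest positive probability in the input, and let $v_{\max}$ be the largest value. Let $Q$ consist of zero and the numbers in $[\gamma f/n,1]$ with at most $b+1$ significant binary digits. It has size $\poly(N,1/\eps)$. Rounding $q_j$ down to $q'_j\in Q$ gives $q'_j\ge(1-\gamma)q_j-2\gamma f/n$.

Apply Lemma~\ref{lem:local}(b). If $q_j'>0$, the new interval that ends at $q'_j$ is $(q'_{l-1},q'_l]$ for some $l\le j$. Its mean is at least $w_l\ge w_j$, because both of its endpoints have moved down. The buyer's new payment is therefore at least
\[
\sum_jd_jq'_jw_j\ge(1-\gamma)\sum_jd_jq_jw_j-2\gamma fv_{\max}/n .
\]
Since $fv_{\max}\le\max_i\E[v_i]\le\OPT_k$, the total loss is at most $3\gamma\,\OPT_k$.
\end{proof}

\section{Missing Proofs for Hardness}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
\emph{Constraints.} We begin with the standard not-all-equal gadget. For each clause $\ell_1\vee\ell_2\vee\ell_3$, with literals repeated if necessary, take a new variable $z$. Require each pair within the triple $(\ell_1,\ell_2,z)$ to differ, and likewise within $(\neg z,\ell_3,0)$. A triple violates three requirements if its entries are all equal, and one otherwise. With the best $z$, a true clause thus causes two violations and a false clause causes four.

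Next replace each requirement $\ell\ne\ell'$ by the two constraints $\ell\ne y$ and $\ell'\ne\neg y$, with a fresh variable $y$. Both can be satisfied if $\ell\neq\ell'$, and exactly one is violated otherwise. Treat each occurrence of $0$ as a separate variable whose value is fixed. Give the variables $y$ length $2$ and all other variables length $1$.

There are now $12m$ constraints, each involving one variable of each length. The minimum number of violations is $2m+2u$. Every variable occurs in at most $\Delta=\max(2B_0,4)$ constraints, and every variable that is not fixed occurs in at least two.

\emph{Jobs.} Let $B=8\Delta$. Divide the time axis into $12m$ \emph{windows} of length $3$, one for each constraint, and $12m+1$ gaps of length $B$ that lie before, between and after them. For each gap create a \emph{separator} job of length $B$ that prefers only the start of that gap.

Suppose that variable $x$ has length $a$ and occurs in a constraint $e$ with window $[o,o+3)$. For $b\in\{0,1\}$, let $\sigma(x,e,b)$ be $o$ if the literal of $x$ in $e$ is true when $x=b$, and $o+3-a$ otherwise. If $x$ occurs in $e_1,\dots,e_r$, create $r$ jobs of length $a$. The $l$th job prefers $\sigma(x,e_l,1)$ and $\sigma(x,e_{l+1},0)$, with indices taken cyclically. A fixed variable gets a single job, which prefers only $\sigma(x,e_1,0)$. There are $36m+1$ jobs, and $T=36m+(12m+1)B$.

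\emph{From assignments to orders.} Put the separators in place. Send every other job to the window of the preferred start that corresponds to the value of its variable. Each window receives one job of each length. If its constraint holds, the two jobs prefer opposite ends and cost nothing. Otherwise they prefer the same end, and measured from these starts the two arrangements cost $2\cdot1^2$ and $1\cdot2^2$. So some order costs at most twice the number of violations.

\emph{From orders to assignments.} Fix an order of cost $C$, and let every job choose a nearest preferred start. A job other than a separator \emph{belongs} to the window that contains its choice. Call a job \emph{stray} if it is a displaced separator or starts at distance at least $B$ from its choice. A stray job costs at least $B$. Call a window \emph{good} if both adjacent separators are in place and the jobs that run between them are exactly those that belong to it. No stray job runs in a good window.

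Suppose that $\nu$ windows are not good. Each of them has a stray adjacent separator, or contains a stray job, or has a stray job that belongs to it. A stray job accounts in this way for at most two windows. The stray jobs therefore cost at least $B\nu/2=4\Delta\nu$.

A good window holds jobs of total length $3$, at most two from each of its variables. So it holds exactly one job from each. Call a variable \emph{clean} if all of its windows are good. If the $l$th job of a clean variable chooses the window $e_{l+1}$, the next job must choose $e_{l+2}$, and so on around the cycle. Hence all of its jobs choose the same truth value, which we assign to it. Assign the remaining free variables arbitrarily.

A violated constraint between two clean variables costs at least $2$ within its window. At most $2\Delta\nu$ constraints involve a variable that is not clean. Thus $C$ is at least twice the number of violations, and the minimum cost is $2(2m+2u)$.
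\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Start from any design with cutoff structures, and pool adjacent signals with equal means. A buyer with one possible value now has one signal. Consider a buyer with values $\bar v>\underline v$ and $p=\Pr[v_i=\bar v]$. He has at most one cutoff in $(0,p]$ and at most one in $(p,1)$.

Suppose that $q_j\in(p,1)$, so that $q_{j-1}<p$. Fix Myerson's allocation rule as a function of the signal indices, and let $q_j$ vary over $[p,1]$. This buyer's interim allocations do not change. Those of the other buyers are affine in $q_j$, and they stay monotone because the rule is monotone for every profile of opposing signals. Also
\[
q_jw_j=q_j\underline v+(\bar v-\underline v)(p-q_{j-1})\frac{q_j}{q_j-q_{j-1}}
\]
is convex in $q_j$. By \eqref{eq:pay}, the revenue is convex in $q_j$, so we may move $q_j$ to $p$ or to $1$. In the latter case, deleting the empty last signal can only increase \eqref{eq:pay}. Pool equal means again, and repeat for the other buyers.

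Each buyer $i$ now has at most two signals, so his structure is regular. His virtual value is $\bar v$ with some probability in $[0,p]$, and is otherwise a number $\psi_i\le\bar v$. For a buyer with one possible value, let $\psi_i$ be that value. Let $i^*$ maximize $\psi_i$. The largest virtual value is always at least $\psi_{i^*}$, so the other $\psi_i$ do not affect the revenue. Fully informing the other buyers makes their high virtual values weakly more likely, and hence loses nothing.

It therefore suffices to inform all buyers but one, and to give that buyer at most one interior cutoff. By Lemma~\ref{lem:grid}, trying every buyer and every cutoff in $Q$ is an FPTAS.
\end{proof}

\section{Missing Proofs for the Approximation Scheme}\label{app:net}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
We take a product of nets for the two components. After changing $\gamma$ by a constant factor, we may drop the factor $64$ from the definition of $\cK$. For the cube $[-J,J]^J$, use the points whose coordinates are multiples of $\gamma/J$. The logarithm of their number is at most $J\ln(1+2J^2/\gamma)=O(J^2/\sqrt\gamma)$.

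For the function component, $\{0\}$ is a net if $\gamma\ge1$, so let $\gamma<1$. We use the standard method of quantizing wavelet coefficients \citep[see][]{CDDD}. The piecewise linear change of variable $t\mapsto\pi([0,t))$ identifies $L^2(\pi)$ with $L^2[0,1)$. It preserves total variation and rational breakpoints. If $f$ has total variation at most $1$, its $2^j$ orthonormal Haar coefficients at level $j$ have absolute values that sum to at most $2^{-j/2}$.

Fix an integer $I\ge1$ and let $\tau=2^{-3I/2}$. Round the mean of $f$ and all of its Haar coefficients toward zero to multiples of $\tau$. The squared error is at most
\[
\tau^2+\sum_{j\ge0}\min\big(2^j\tau^2,\ 2^{-j/2}\tau\big)=O(4^{-I}).
\]
This is at most $\gamma^2/4$ for some $I$ with $2^I=O(1/\gamma)$.

At level $j$, the rounded coefficients divided by $\tau$ form an integer vector of dimension $2^j$ and $\ell_1$ norm at most $n_j=\lfloor2^{(3I-j)/2}\rfloor$. This vector is zero for $j>3I$. For $j\le3I$, let $a$ and $b$ be the smaller and the larger of $2^j$ and $n_j$. The number of such vectors is
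\[
\sum_i2^i\binom ai\binom bi\le2^a\binom{a+b}a\le(4eb/a)^a .
\]
Here $a\le2^{I-|j-I|/2}$ and $b/a\le2^{1+3|j-I|/2}$. The logarithms of these counts therefore sum to $O(2^I)$, and the mean adds only $O(I)$. List all of these coefficient sequences. Each gives a step function with at most $2^{3I+1}$ pieces. Rounding its values to multiples of $\gamma/2$ yields the required net.
\end{proof}

\end{document}
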